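\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\allowdisplaybreaks
\numberwithin{equation}{section}

\newcommand{\norm}[1]{\Vert#1\Vert}
\newcommand{\abs}[1]{|#1|}
\newcommand{\ip}[2]{\langle#1,#2\rangle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\pt}{\partial_t}
\newcommand{\px}{\partial_x}
\newcommand{\Dt}{{\Delta t}}
\newcommand{\Dx}{{\Delta x}}
\newcommand{\eps}{\varepsilon}
\newcommand{\test}{\varphi}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Do}{(0,T)\times\R}

\begin{document}

\title[Schemes of any order for the Camassa-Holm equation]
{Explicit difference schemes of any order for the Camassa-Holm equation:
convergence beyond wave breaking}
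\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{35G25, 35Q53, 65M06, 65M12}
\keywords{Camassa-Holm equation, weak solution, wave breaking, high order
difference scheme, Kreiss dissipativity, convergence}

\begin{abstract}
We study explicit Runge-Kutta difference schemes of arbitrary order $p$ for the
Camassa-Holm equation with general $H^1$ initial data. We prove that a scheme
which, with frozen coefficients, is dissipative in the sense of Kreiss, of order
at most $3(p+1)/2$, is nonlinearly stable under its linear CFL condition. Along
subsequences it converges strongly in $H^1$ to a global weak solution, also after
wave breaking. Neither monotonicity nor a discrete energy identity is required.
Two corrections, which preserve high order accuracy, make any such scheme
converge to the dissipative and to the conservative solution, respectively.
\end{abstract}

\maketitle
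\tableofcontents

\section{Introduction}

This paper is concerned with explicit difference schemes, of any order of
accuracy, for the Camassa-Holm equation \cite{CH}
\begin{equation}\label{eq:CH}
\pt u-\pt\px^2u+3u\px u=2\px u\,\px^2u+u\px^3u,
\qquad u|_{t=0}=u_0\in H^1(\R).
\end{equation}
We work with its hyperbolic-elliptic form
\begin{equation}\label{eq:sys}
\pt u+u\px u+\px P=0,\qquad P-\px^2P=u^2+\tfrac12(\px u)^2 .
\end{equation}
Smooth solutions conserve the $H^1$ norm, and their slope $q=\px u$ satisfies
\begin{equation}\label{eq:q}
\pt q+\px(uq)=\tfrac12q^2+V,\qquad \pt q^2+\px(uq^2)=2Vq,\qquad V:=u^2-P .
\end{equation}

The equation is an integrable model for shallow water waves. Its solitary waves,
the peakons, have corners, and a smooth solution can break: $q$ tends to
$-\infty$ in finite time and energy concentrates. From then on weak solutions are
not unique, and two continuations are distinguished. The \emph{dissipative}
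solution of Xin and Zhang \cite{XZ}, see also \cite{BC2}, discards the
concentrated energy and obeys an Oleinik type bound $q\le C(1+1/t)$. The
\emph{conservative} solution of Bressan and Constantin \cite{BC1} returns this
energy to the wave. Uniqueness is proved in \cite{J,G} for the former and in
\cite{BCZ} for the latter.

Much less is known about numerical schemes. High order methods are covered by
error estimates as long as the solution is smooth \cite{ADM,KR,XS}. Holden and
Raynaud \cite{HR} proved convergence of a difference scheme when $u_0-u_0''$ is a
positive measure, which rules out breaking. Conservative solutions can be
followed through breaking by discretizing in Lagrangian variables, see \cite{GR}
and its references. On a fixed grid and for general $H^1$ data, the only
convergence results we know of are those of Coclite, Karlsen, and Risebro
\cite{CKR1,CKR2}. They designed a first order scheme whose difference quotient is
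an upwind scheme for $q$, which allowed them to carry over the renormalization
argument of \cite{XZ}. The explicit version \cite{CKR2} converges along a
subsequence to a dissipative solution if $\Dt=\cO(\Dx^{2+\theta})$, $\theta>0$.
In their experiments this scheme converges very slowly. A second order extension
is far more accurate, but after a peakon-antipeakon collision its output
resembles neither the dissipative nor the conservative solution. This raises two
questions. Do high order schemes converge at all once the wave has broken? And
can they be made to converge to a prescribed solution?

We answer both questions for a large class of schemes. Replace $u\px u$ in
\eqref{eq:sys} by any smooth difference expression, linear or not, replace the
other derivatives by difference operators, and advance in time by any explicit
Runge-Kutta method with $\Dt/\Dx$ fixed. Let $p$ be the order of accuracy, and
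let $G(c,\theta)$ be the von Neumann amplification factor of the transport part
at the constant state $c$. Our stability hypothesis is
\[
\abs{G(c,\theta)}^2\le1-\kappa\abs{\theta}^{2r},\qquad 4r\le3(p+1).
\]
For linear hyperbolic problems, dissipativity conditions of this kind were
introduced by Kreiss \cite{K}, with $p=2r-1$; see also Parlett \cite{Pa}. Strang
\cite{S} showed that linearized stability gives convergence to \emph{smooth}
solutions of nonlinear problems. We prove that for \eqref{eq:CH} this frozen
coefficient test gives strong $H^1$ compactness and convergence to weak solutions
for \emph{all} finite energy data and \emph{all} times. One more linear elliptic
solve per step makes the scheme converge to the dissipative solution. If the
numerically dissipated energy is instead stored and fed back, it converges to the
conservative solution. The class contains schemes of every order, among them the
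fifth order WENO scheme with third order Runge-Kutta time stepping.

High order schemes have no maximum principle and no family of entropy
inequalities, so the method of \cite{XZ,CKR2} is not available. Our proof has two
other ingredients. First, an $H^1$ function varies by $\cO(\Dx^{1/2})$ over a
stencil, so on the grid scale the problem is almost linear. We show that one time
step acts on the slope like a linear difference approximation of a unitary flow,
and that the linear dissipation absorbs every nonlinear truncation error. This
gives a local energy inequality. Second, we show that this single inequality
excludes both oscillation and concentration in the slopes, without any Oleinik
bound or higher integrability (Lemma~\ref{lem:rigid}).

We do not determine which weak solution an uncorrected scheme produces after
breaking, and we prove rates only for smooth solutions. Schemes whose dissipation
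vanishes at $u=0$, such as that of \cite{CKR2}, do not satisfy our hypothesis.

The plan is as follows. Section~\ref{sec:prelim} contains notation and two
lemmas, and Section~\ref{sec:main} the schemes and the main results. The
convergence theorem is proved in Sections~\ref{sec:step}--\ref{sec:oleinik} and
the error estimate in Section~\ref{sec:smooth}. Examples are given in
Section~\ref{sec:ex}. We write $a\lesssim b$ if $a\le Cb$ with $C$ independent of
the mesh size and the time level.

\section{Preliminaries}\label{sec:prelim}

Let $h=\Dx\in(0,\frac12)$, $x_j=jh$, and $t^n=n\Dt$. For real grid functions set
\[
(Sv)_j=v_{j+1},\quad \delta=S-I,\quad \ip vf=h\sum_jv_jf_j,\quad
\norm v^2=\ip vv,\quad \norm v_1=h\sum_j\abs{v_j}.
\]
A star denotes the adjoint. By $\cO(a)$ we mean a pointwise bound, and by
$\cO_2(a)$ a grid function whose norm $\norm\cdot$ is $\lesssim a$. If
$A(c,\theta)=\sum_kA_k(c)e^{ik\theta}$ is a trigonometric polynomial, then
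$(A(v,S)f)_j=\sum_kA_k(v_j)f_{j+k}$.

A finite sum $h^{-k}\sum_lc_lS^l$ with real constant coefficients
\emph{approximates $\px^k$ to order $p$} if
$\sum_lc_le^{il\theta}=(i\theta)^k+\cO(\theta^{k+p})$. It is \emph{elliptic} if
this symbol has no zero in $0<\abs\theta\le\pi$. We fix $p\ge1$ and elliptic
approximations of order $p$, $D$ of $\px$ and $D_2=D_2^*$ of $\px^2$. For
instance, $D$ can be a central difference plus $h^{-1}(\delta^*\delta)^p$, and
$D_2$ a standard central second difference or $-D^*D$. Put
\[
\norm v_E^2=\norm v^2+\norm{Dv}^2,\qquad \cK=(I+D^*D)^{-1}.
\]
By Parseval's formula $\norm{Dv}$ and $h^{-1}\norm{\delta v}$ are comparable, and
\begin{equation}\label{eq:sob}
\norm v_\infty^2\le2h^{-1}\norm v\,\norm{\delta v},\qquad
\norm v_\infty^2\le\bigl(\tfrac12+o(1)\bigr)\norm v_E^2\quad\text{as }h\to0.
\end{equation}
The first inequality follows by summing $\delta(v^2)$. The second follows from
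Fourier inversion and the Cauchy-Schwarz inequality, since
$\frac1{2\pi}\int_{\abs\xi<\pi/h}(1+\abs{\hat D(\xi)}^2)^{-1}d\xi\to\frac12$,
where $\hat D$ is the multiplier of $D$. The multipliers of $I-D_2$ and $I+D^*D$
are comparable to $1+\xi^2$ on $\abs\xi\le\pi/h$. Hence $P=(I-D_2)^{-1}f$ and
$P=\cK f$ both satisfy
\begin{equation}\label{eq:ell}
\norm P_E\lesssim\norm f_1,\qquad
\norm{\delta P}_\infty\lesssim h\abs{\log h}\,\norm f_1,\qquad
\norm{\delta^2P}\lesssim h^2\norm f .
\end{equation}

A \emph{local function} is an expression $F(v)_j=F(v_{j-m},\dots,v_{j+m})$, where
$F\in C^\infty(\R^{2m+1})$ does not depend on $h$. Local functions of several
grid functions are defined likewise. Reading $S$ as translation by $h$, we can
insert a smooth function $v$ on $\R$ and get a smooth function of $(x,h)$. We say
that $F$ has \emph{order $k$} if this function is $\cO(h^k)$ for every smooth
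$v$. Such a relation says that certain Taylor coefficients in $h$ vanish, so it
may be differentiated with respect to $x$ and to $v$. If $F$ has order one, that
is, vanishes on constants, then $F(v)=\sum_kF^k(v)S^k\delta v$ with local
functions $F^k$. For uniformly bounded arguments we then have
$\norm{F(v)}_\infty\lesssim\norm{\delta v}_\infty$ and
\begin{equation}\label{eq:lip}
\norm{F(v)}\lesssim\norm{\delta v},\qquad
\norm{F(v)-F(\bar v)}\lesssim\norm{\delta(v-\bar v)}
+\norm{v-\bar v}_\infty\norm{\delta v}.
\end{equation}

The first lemma turns accuracy on smooth functions into information about rough
ones.

\begin{lemma}\label{lem:taylor}
Let $y_a=S^{-m}\delta^av$, $1\le a\le2m$, and $z_b=S^{-m}\delta^bf$,
$0\le b\le2m$. If $F(v)$ has order $k\ge1$, then
\[
F(v)=\sum_{a\ge k}F_ay_a+\sum_{a+b\ge k}F_{ab}y_ay_b+\cO(\abs y^3).
\]
If $F(v,f)$ has order $k$, is linear in $f$, and equals $A(c,S)f$ for
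$v\equiv c$, then
\[
F(v,f)=A(v,S)f+\sum_{a+b\ge k}F_{ab}y_az_b+\cO(\abs y^2\abs z).
\]
The coefficients are smooth functions of $v_j$, and the remainders are uniform
for bounded $v$.
\end{lemma}

\begin{proof}
Use $c=v_j$, $y$, $z$ as linear coordinates, and expand about $y=0$ for fixed
$c$. Give $y_a$ the weight $a$ and $z_b$ the weight $b$. For smooth functions
$y_a=h^a(v^{(a)}(x)+\cO(h))$ and $z_b=h^b(f^{(b)}(x)+\cO(h))$, and these
derivatives can be prescribed freely. Suppose the Taylor series had nonzero terms
of weight less than $k$. Those of least weight $k'$ would form a nonzero
polynomial, and $h^{-k'}F$ would have a nonzero limit for suitable $v$, $f$. So
there are no such terms, and both claims follow from Taylor's formula.
\end{proof}

The second lemma is a variant of the sharp G{\aa}rding inequality of Lax and
Nirenberg \cite{LN}.

\begin{lemma}\label{lem:garding}
Let $A=\sum_{\abs l\le m}a_lS^l$, where the real grid functions $a_l$ satisfy
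$\norm{a_l}_\infty\lesssim1$ and
$\operatorname{Re}\sum_la_{l,j}e^{il\theta}\ge0$ for all $j$, $\theta$. With
$\alpha_k=\max_l\norm{\delta^ka_l}_\infty$,
\[
\ip{Af}f\ge-C\min\bigl\{\alpha_1^{2/3},\ \alpha_1+\alpha_2^{1/2}\bigr\}\norm f^2 .
\]
\end{lemma}

\begin{proof}
For $\ell\ge1$ let $\chi_i$ be the multiple of $(\ell-\abs i)_+$ with
$\sum_i\chi_i^2=1$. The constant coefficient operator $\sum_la_{l,k}S^l$ is
nonnegative. Testing it on $(\chi_{j-k}f_j)_j$ and summing over $k$ gives
\[
\sum_l\ip{\tilde a_lS^lf}f\ge0,\qquad
\tilde a_{l,j}=\sum_i\chi_i\chi_{i+l}\,a_{l,j-i}.
\]
The weights $\chi_i\chi_{i+l}$ are nonnegative, supported in $\abs i\le\ell$, and
symmetric about $-l/2$. Their sum is
$1-\frac12\sum_i(\chi_{i+l}-\chi_i)^2=1-\cO(\ell^{-2})$. Therefore
$\norm{\tilde a_l-a_l}_\infty\lesssim
\ell^{-2}+\min\{\ell\alpha_1,\alpha_1+\ell^2\alpha_2\}$. Now optimize in $\ell$.
\end{proof}

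\section{Explicit schemes and main results}\label{sec:main}

Fix $\lambda=\Dt/h$. Given a local function $B$ and difference operators $D_0$,
$D_1$, we discretize \eqref{eq:sys} in space by
\[
\cL(v)=-h^{-1}B(v)-D_1P[v],\qquad
P[v]=(I-D_2)^{-1}\bigl(v^2+\tfrac12(D_0v)^2\bigr).
\]
One step of an explicit Runge-Kutta method with $\nu$ stages and weights
$a_{\nu+1,l}$ is
\begin{equation}\label{eq:RK}
U_i=u+\Dt\sum_{l<i}a_{il}\cL(U_l),\quad 1\le i\le\nu+1,\qquad
\Phi(u):=U_{\nu+1}.
\end{equation}
If $R$ is the stability polynomial of the method, the amplification factor is
\[
G(c,\theta)=R\bigl(-\lambda\hat B(c,\theta)\bigr),\qquad
\hat B(c,\theta)=\sum_k\partial_kB(c,\dots,c)\,e^{ik\theta}.
\]
We make two assumptions.
\begin{itemize}
\item[(A.1)] \emph{Accuracy.} $B(v)=hv\px v+\cO(h^{p+1})$ for every smooth $v$,
the operators $D_0$ and $D_1$ approximate $\px$ to order $p$, and the Runge-Kutta
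method has order at least $p$.
\item[(A.2)] \emph{Dissipativity.} There are $\kappa>0$,
$M>\norm{u_0}_{H^1}/\sqrt2$, and a positive integer $r$ with $4r\le3(p+1)$ such
that $\abs{G(c,\theta)}^2\le1-\kappa\abs\theta^{2r}$ for $\abs c\le M$ and
$\abs\theta\le\pi$.
\end{itemize}
There is no other restriction on $\lambda$. By (A.1),
\begin{equation}\label{eq:G}
G(c,\theta)=e^{-i\lambda c\theta}+\cO(\theta^{p+1}).
\end{equation}
Since $\abs G^2$ is an even trigonometric polynomial, we can write
\[
1-\abs{G(c,\theta)}^2=\abs{e^{i\theta}-1}^{2s}\,\Gamma(c,\theta),\qquad
s=\lceil(p+1)/2\rceil,
\]
where $\Gamma=\sum_k\Gamma_k(c)e^{ik\theta}$ has smooth real coefficients. It
follows from (A.2) that
\begin{equation}\label{eq:rsp}
s\le r\le p\le2s-1,\qquad 2s\ge4r/3 .
\end{equation}
The local numerical dissipation of a grid function $u$ is defined as
\[
d[u]=(\delta^sDu)\;\Gamma(u,S)\,\delta^sDu .
\]

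Starting from $u_j^0=u_0(x_j)$, we consider three schemes of the form
\begin{equation}\label{eq:scheme}
\tilde u^n=\Phi(u^n),\qquad u^{n+1}=\tilde u^n+\Dt\,\cK D^*z^n .
\end{equation}
The second step amounts to adding $z^n$ to the source in the equation for $P$. We
write $q^n=Du^n$, $\tilde q^n=D\tilde u^n$,
$\hat q^n=\frac12(\tilde q^n+q^{n+1})$, and $d^n=d[u^n]$.
\begin{itemize}
\item[(S.0)] \emph{No correction:} $z^n=0$.
\item[(S.D)] \emph{Dissipative correction:} $z^n=-g^n$, where
\[
g^n=g(t^{n+1},\tilde q^n),\quad
g(t,q)=\tfrac12\bigl(q-\Lambda(t)\bigr)_+^2,\quad
\Lambda(t)=\tfrac2t+\norm{u_0}_{H^1}+1 .
\]
\item[(S.C)] \emph{Conservative correction:} let $\gamma=1/(6r)$ and
$\eps=h^\gamma$, and let $(Jf)_j$ be the mean of $f_{j+k}$ over
$\abs kh\le\eps$. With $\sigma^0=0$, set
\begin{gather*}
\tilde\sigma^n_k=\sum_j\bigl(1-\abs{k-j-\lambda u_j^n}\bigr)_+\sigma_j^n
+\bigl((Jd^n)_k\bigr)_+,\\
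z^n=\tfrac12J\tilde\sigma^n,\qquad
\sigma^{n+1}=(1-\Dt\,J\hat q^n)\,\tilde\sigma^n .
\end{gather*}
\end{itemize}
In (S.D) the term $q^2/2$ is continued linearly above the Oleinik bound. Zhang
and Zheng \cite{ZZ} used a similar truncation, at a level tending to infinity,
for the variational wave equation. In (S.C), $\sigma$ collects the dissipated
energy, moves with the flow, and acts as a pressure, like the square of the
density in the two-component Camassa-Holm system \cite{GHR}. This scheme is also
explicit, since $\sigma^{n+1}$ is computed after $u^{n+1}$. We put $g^n=0$ except
in (S.D), and $\sigma^n=0$ except in (S.C).

\begin{definition}
A \emph{weak solution} is a function
$u\in C([0,\infty)\times\R)\cap L^\infty(0,\infty;H^1(\R))$ with
$u(0,\cdot)=u_0$ that satisfies \eqref{eq:sys} in the sense of distributions. It
is \emph{admissible} if $\norm{u(t)}_{H^1}\le\norm{u_0}_{H^1}$ for all $t$ and
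\begin{equation}\label{eq:adm}
\iint\bigl(q^2(\pt\test+u\px\test)+2Vq\test\bigr)\,dx\,dt
+\int(u_0')^2\test(0,x)\,dx\ge0
\end{equation}
for all nonnegative $\test\in C_c^\infty([0,\infty)\times\R)$. It is
\emph{conservative} if \eqref{eq:adm} holds with equality. It is
\emph{dissipative} if $\norm{u(t)}_{H^1}\le\norm{u_0}_{H^1}$ and
$q\le C(1+1/t)$ for all $t>0$.
\end{definition}

For each $u_0\in H^1(\R)$ there is exactly one conservative solution
\cite[Theorems 1 and 2]{BCZ}. (The H\"older continuity and $L^2$-Lipschitz
continuity required there hold for all weak solutions, as
$\pt u\in L^\infty(0,\infty;L^2)$.) Theorem~1.3 of Jamr\'oz's preprint \cite{J}
states that there is exactly one dissipative solution. We use the latter result
only for the last sentence of (ii) below.

Let $u_h$ be the piecewise bilinear function with $u_h(t^n,x_j)=u_j^n$. Our main
result is the following.

\begin{theorem}\label{th:main}
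Let $u_0\in H^1(\R)$ and assume \textup{(A.1)} and \textup{(A.2)}. For each of
the three schemes, every sequence $h\to0$ has a subsequence along which
\[
u_h\to u\quad\text{in $H^1(\Do)$ and locally uniformly, for every $T>0$,}
\]
where $u$ is an admissible weak solution of \eqref{eq:CH}. Moreover:
\begin{itemize}
\item[(i)] For \textup{(S.0)}, $u$ equals the conservative solution on every
interval $[0,T]$ on which the slope of the latter is bounded from below.
\item[(ii)] For \textup{(S.D)}, $u$ is dissipative. By uniqueness, the whole
family $u_h$ converges.
\item[(iii)] For \textup{(S.C)}, $u$ is the conservative solution, and the whole
family $u_h$ converges.
\end{itemize}
\end{theorem}

The corrections do not cost accuracy.

\begin{theorem}\label{th:smooth}
Assume in addition that $p\ge2$ and that \eqref{eq:CH} has a solution $u$ that
belongs to $C^\infty([0,T];H^k(\R))$ for all $k$. Then, for small $h$, all three
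schemes satisfy
\[
\max_{t^n\le T}\norm{u^n-u(t^n,\cdot)}_E\lesssim h^p .
\]
\end{theorem}

\section{Structure of one time step}\label{sec:step}

In this section $u$ is a grid function with $\norm u_E\lesssim1$ and
$\norm u_\infty\le M$. We write $q=Du$, $V[v]=v^2-P[v]$, and $V=V[u]$, so that
$\norm V_E\lesssim1$ by \eqref{eq:ell}. Errors are measured with the numbers
\begin{equation}\label{eq:scales}
\rho=\bigl(\norm{\delta^rq}^2+h\bigr)^{1/(2r)},\qquad
\omega=(h\rho)^{1/2},\qquad \eta=h^\gamma\rho^{2r},\qquad\gamma=\frac1{6r}.
\end{equation}
Thus $\eta$ is a small multiple of the dissipation in one step, plus $o(h)$. From
$h\le\rho^{2r}\lesssim1$ we get
\[
h^{1/2}\le\rho\lesssim1,\qquad h^{3/4}\le\omega\le h^{1/(4r)}\rho^r .
\]
The last inequality and $2s\ge4r/3$ give
\begin{equation}\label{eq:small}
h\rho\abs{\log h}=\omega^2\abs{\log h}\lesssim\eta,\qquad
\omega\rho^r\lesssim\eta,\qquad \omega^{2/3}\rho^{2s}\lesssim\eta .
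\end{equation}

Call a grid function $f$ \emph{tame} if $\norm f\lesssim1$ and
$\norm{\delta^rf}\lesssim\rho^r$. By interpolation,
$\norm{\delta^af}\lesssim\rho^a$ for $0\le a\le r$. The slope $q$ is tame, finite
combinations of shifts of tame functions are tame, and $Dv$ is tame if and only
if $h^{-1}\delta v$ is. For tame $f$ and $\bar f$,
\begin{equation}\label{eq:tame}
h\norm{\delta^af}_\infty\lesssim\omega\rho^a\quad(0\le a<r),\qquad
h\norm{\delta^af\,\delta^b\bar f}\lesssim\eta\quad(a+b\ge r).
\end{equation}
The first bound is \eqref{eq:sob}. For the second we may assume $a+b=r$ and
$a\le b$. Then $a<r$, and the product is
$\lesssim\omega\rho^a\rho^b\lesssim\eta$. Note in particular that
$\norm{\delta u}_\infty\lesssim\omega$.

We start with the difference quotient of $\cL$. Let $B'(v)$ be the linearization
of $B$ at $v$, and define the linear difference operator
\[
A[v]f=-B'(v)f+\tfrac12(hDv)f .
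\]

\begin{lemma}\label{lem:DL}
If $\norm v_E\lesssim1$ and $Dv$ is tame, then
\[
hD\cL(v)=A[v]Dv+hV[v]+\cO_2(\eta).
\]
\end{lemma}

\begin{proof}
Let $w=h^{-1}\delta v$, and consider the local function
$F(v)=hDB(v)-B'(v)(hDv)$. On smooth functions $B(v)$ and $B'(v)f$ are $\cO(h)$,
so both terms of $F$ equal $h\px B(v)+\cO(h^{p+2})$. Thus $F$ has order $p+2$.
Its linearization at a constant vanishes, because constant coefficient operators
commute. By Lemma~\ref{lem:taylor}, $h^{-1}F(v)$ consists of bounded multiples of
$hS^{-m}(\delta^{a-1}w\,\delta^{b-1}w)$ with $a+b-2\ge p\ge r$, and of a
remainder $\cO_2(\omega^2)$. Hence $DB(v)=B'(v)Dv+\cO_2(\eta)$.

The symbol of $(DD_1-D_2)(I-D_2)^{-1}$ is $\cO(\abs\theta^p)$. By the discrete
product rule and \eqref{eq:tame},
\[
h\norm{(DD_1-D_2)P[v]}\lesssim h\norm{\delta(v^2)}
+h\norm{\delta^r((D_0v)^2)}\lesssim\eta .
\]
Next, $-hD_2P[v]=hV[v]+\frac h2(D_0v)^2$. Finally, $(D_0-D)v$ is a combination of
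shifts of $\delta^pw$, so $h(D_0v)^2=h(Dv)^2+\cO_2(\eta)$ by \eqref{eq:tame}.
\end{proof}

We now compare $\Phi$ with a purely local scheme. Define grid functions $W_i$ and
linear difference operators $\cG_i=\cG_i[u]$ by
\[
W_i=u-\lambda\sum_{l<i}a_{il}B(W_l),\qquad
\cG_i=I+\lambda\sum_{l<i}a_{il}A[W_l]\,\cG_l,\qquad \cG:=\cG_{\nu+1}.
\]
The $W_i$ and the coefficients of $\cG_i$ are local functions of $u$. For
$u\equiv c$ we have $W_i=c$ and $\cG_i=G_i(c,S)$, where $G_i(c,0)=1$ and
$G_{\nu+1}=G$. Therefore
\begin{equation}\label{eq:freeze}
\text{the coefficients of $\cG_i-G_i(u,S)$ are $\cO(\omega)$.}
\end{equation}
The coefficients of $G_i(u,S)$ have increments $\cO(\omega)$, and
$\omega\lesssim\rho^r$. It follows that
\begin{equation}\label{eq:Gq}
\cG_iq\ \text{ is tame},\qquad \cG_iq=q+\cO_2(\rho).
\end{equation}

\begin{lemma}\label{lem:step}
The function $\tilde u=\Phi(u)$ satisfies
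\begin{align}
D\tilde u&=\cG q+\Dt\,V+\cO_2(\eta),\label{eq:stepq}\\
\tilde u&=u-\Dt\,(uq-D^*P[u])+\cO_2(\eta).\label{eq:stepu}
\end{align}
\end{lemma}

\begin{proof}
Let $Z_i=U_i-W_i$ and $c_i=\sum_la_{il}$. We prove by induction on $i$ that
\begin{gather}
\norm{U_i-u}\lesssim h,\qquad \norm{Z_i}_\infty\lesssim h\abs{\log h},\qquad
\norm{\delta Z_i}\lesssim h\omega,\label{eq:ind1}\\
DU_i=\cG_iq+c_i\Dt\,V+\cO_2(\eta).\label{eq:ind2}
\end{gather}
This is trivial for $i=1$. Assume it for all $l<i$. By \eqref{eq:Gq}, $DU_l$ is
tame and $\norm{U_l-u}_E\lesssim\rho$. By \eqref{eq:ell} and \eqref{eq:tame},
\begin{equation}\label{eq:Pl}
\norm{P[U_l]-P[u]}_E\lesssim\rho,\qquad
\norm{\delta^2P[U_l]}\lesssim h^2(1+\norm{D_0U_l}_\infty)\lesssim h\omega .
\end{equation}
By \eqref{eq:lip}, every local function $F$ of order one satisfies
\begin{equation}\label{eq:FUW}
\norm{F(U_l)-F(W_l)}\lesssim h\omega+h^2\abs{\log h}\lesssim h\omega .
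\end{equation}
Since $\norm{\cL(U_l)}\lesssim1$ and
\[
Z_i=-\sum_{l<i}a_{il}\bigl(\lambda B(U_l)-\lambda B(W_l)+\Dt\,D_1P[U_l]\bigr),
\]
\eqref{eq:ind1} follows from \eqref{eq:ell}, \eqref{eq:Pl}, and \eqref{eq:FUW}.

By Lemma~\ref{lem:DL},
\[
DU_i=q+\sum_{l<i}a_{il}\bigl(\lambda A[U_l]DU_l+\Dt\,V[U_l]\bigr)+\cO_2(\eta).
\]
Replacing $V[U_l]$ by $V$ costs $\cO_2(h\rho)$. We can write
$A[v]f=\sum_kA_k(v)(S^k-I)f+F(v)f$, with local functions $A_k$ and with
$F(v)=A[v]1$ of order one. Hence, by \eqref{eq:FUW},
\begin{gather*}
\norm{(A[U_l]-A[W_l])DU_l}\lesssim\norm{Z_l}_\infty\,\rho
+h\omega\norm{DU_l}_\infty\lesssim\omega^2\abs{\log h},\\
\Dt\norm{A[W_l]V}\lesssim h(\norm{\delta V}+\omega\norm V)\lesssim\omega^2 .
\end{gather*}
So we may replace $A[U_l]DU_l$ first by $A[W_l]DU_l$ and then by
$A[W_l]\cG_lq$. This proves \eqref{eq:ind2}, and \eqref{eq:stepq} is the case
$i=\nu+1$.

The local function $B(v)-v\,hDv$ has order two, so Lemma~\ref{lem:taylor} gives
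$h^{-1}B(U_l)=U_lDU_l+\cO_2(\rho)=uq+\cO_2(\rho)$. Moreover,
$\norm{(D_1+D^*)P[u]}\lesssim h^{-1}\norm{\delta^2P[u]}\lesssim\omega$. With
\eqref{eq:Pl} we obtain $\cL(U_l)=-uq+D^*P[u]+\cO_2(\rho)$, which implies
\eqref{eq:stepu}.
\end{proof}

The next lemma takes the place of a discrete energy identity.

\begin{lemma}\label{lem:unitary}
We have $(I-\cG^*\cG)q=\Gamma(u,S)(\delta^*\delta)^sq+\cO_2(\eta)$.
\end{lemma}

\begin{proof}
We claim that the local function $F(v,f)=f-\cG[v]^*\cG[v]f$ has order $p+1$. It
is enough to consider $v,f\in C_c^\infty(\R)$. Let $v(t)$, $f(t)$ be the smooth
solution, for small $t$, of
\begin{equation}\label{eq:model}
\pt v=-v\px v,\qquad \pt f=-v\px f-\tfrac12(\px v)f
\end{equation}
with these initial values. By (A.1), $B'(v)f=h\px(vf)+\cO(h^{p+1})$. So $-B(v)$
and $A[v]f$ equal $h$ times the right-hand sides of \eqref{eq:model} up to
$\cO(h^{p+1})$, also when $v$ and $f$ depend smoothly on $h$. By induction, the
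pairs $(W_i,\cG_if)$ agree up to $\cO(h^{p+1})$ with the stages of the
Runge-Kutta method applied to \eqref{eq:model} itself. The order conditions now
give $\cG[v]f=f(\Dt)+\cO(h^{p+1})$.

If $\bar f$ is a second solution of the linear equation in \eqref{eq:model}, then
$\pt(f\bar f)+\px(vf\bar f)=0$. The adjoint of a difference operator is given by
the same formula on the line and on the grid. Hence
\[
\int\bar f\,F(v,f)\,dx=\int\bigl(\bar ff-\cG[v]\bar f\;\cG[v]f\bigr)\,dx
=\cO(h^{p+1})\qquad\text{for all }\bar f\in C_c^\infty(\R).
\]
The Taylor coefficients in $h$ of $F(v,f)$ of degree at most $p$ therefore
vanish, as claimed.

At a constant $c$, $F$ has the symbol $1-\abs{G(c,\theta)}^2$. By
Lemma~\ref{lem:taylor}, $F(u,q)$ differs from
$\Gamma(u,S)(\delta^*\delta)^sq$ by $\cO_2(\omega^2)$ and by bounded multiples of
$hS^{-m}(\delta^{a-1}w\,\delta^bq)$, where $w=h^{-1}\delta u$ and
$a-1+b\ge p\ge r$. These are $\cO_2(\eta)$ by \eqref{eq:tame}.
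\end{proof}

\section{Energy estimates and some consequences}\label{sec:energy}

By a \emph{weight} we mean a smooth function that is bounded together with all
its derivatives. Constants may depend on these bounds.

\begin{lemma}\label{lem:local}
In the setting of Section~\ref{sec:step}, let $d=d[u]$ and
$\tilde q=D\tilde u$. For every weight $\test$,
\begin{gather}
\ip\test{\tilde q^2-q^2}=\Dt\ip{\px\test}{uq^2}+2\Dt\ip\test{Vq}
-\ip\test d+\cO(\eta),\label{eq:loc}\\
\norm{\tilde u}_E^2=\norm u_E^2-\ip1d+\cO(\eta).\label{eq:glob}
\end{gather}
If $\psi$ is a grid function with $0\le\psi\lesssim1$ and
$\norm{\delta\psi}_\infty\lesssim h^{3/4}$, then
\begin{equation}\label{eq:pos}
\ip\psi d\ge-C\eta,\qquad \ip1d\ge\kappa\norm{\delta^rq}^2-C\eta .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:stepq} and \eqref{eq:Gq},
$\ip\test{\tilde q^2}=\ip{\test\cG q}{\cG q}+2\Dt\ip\test{Vq}+\cO(\eta)$. Write
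$\cG=\sum_k\zeta_kS^k$. Then $\sum_kk\zeta_k=-\lambda u+\cO(\omega)$ by
\eqref{eq:G} and \eqref{eq:freeze}, so
\[
\test\,\cG q-\cG(\test q)=\sum_k\zeta_k(\test-S^k\test)S^kq
=\Dt\,(\px\test)\,uq+\cO_2(h\rho).
\]
With Lemma~\ref{lem:unitary} and $\alpha_k=\test\,\Gamma_k(u)$ this gives
\[
\ip{\test\cG q}{\cG q}=\ip\test{q^2}+\Dt\ip{\px\test}{uq^2}
-\sum_k\ip{\delta^s(\alpha_kq)}{S^k\delta^sq}+\cO(\eta).
\]
Now $\delta^s(\alpha_kq)=\sum_a\binom sa\delta^a\alpha_k\,S^a\delta^{s-a}q$, and
the terms with $a=0$ produce $\ip\test d$. For $1\le a\le s$, Taylor's formula
gives $\delta^a\Gamma_k(u)=\Gamma_k'(u)\delta^au+\cO(\omega^2)$. Hence
$\norm{\delta^a\alpha_k}_\infty\lesssim\omega\rho^{a-1}$ by \eqref{eq:tame}, and
these terms contribute at most
$C\omega\rho^{2s-1}\lesssim\omega\rho^r\lesssim\eta$, cf.~\eqref{eq:rsp}. This
proves \eqref{eq:loc}.

By \eqref{eq:stepu}, $\norm{\tilde u}^2-\norm u^2=-2\Dt\ip Vq+\cO(\eta)$. Adding
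\eqref{eq:loc} with $\test=1$ gives \eqref{eq:glob}.

By (A.2), the symbols $\psi_j\Gamma(u_j,\theta)$ and
$\Gamma(u_j,\theta)-\kappa\abs{e^{i\theta}-1}^{2(r-s)}$ are nonnegative. Their
coefficients have increments $\cO(\omega)$. Lemma~\ref{lem:garding} with
$f=\delta^sq$ gives \eqref{eq:pos} with the error
$C\omega^{2/3}\rho^{2s}\lesssim\eta$.
\end{proof}

From now on $T>0$ is fixed, $n$ runs over $t^n\le T$, and $h$ is sufficiently
small. Let $\rho_n$, $\eta_n$ be the numbers \eqref{eq:scales} for $u=u^n$, let
$\eps=h^\gamma$, and set $\cE^n=\norm{u^n}_E^2+\norm{\sigma^n}_1$.

\begin{lemma}\label{lem:energy}
For all three schemes, $\sigma^n\ge0$, $\norm{u^n}_\infty\le M$, and
$\cE^n\le\norm{u_0}_{H^1}^2+o(1)$ uniformly in $n$. Moreover,
\begin{equation}\label{eq:sums}
\sum_n\eta_n\lesssim h^{\gamma/2},\qquad
\sum_n\ip1{d^n}\lesssim\eps^{-1/2},\qquad
\Dt\sum_n\ip{g^n}{\tilde q^n}\lesssim1 .
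\end{equation}
\end{lemma}

\begin{proof}
The values of $h^{-1}\delta u^0$ are the cell averages of $u_0'$, and $q^0$ is a
combination of their shifts with coefficients summing to one. So $q^0\to u_0'$ in
$L^2(\R)$ and $\cE^0\to\norm{u_0}_{H^1}^2$. Choose $\cE_*$ strictly between
$\norm{u_0}_{H^1}^2$ and $2M^2$, and suppose that $\cE^n\le\cE_*$ and
$\sigma^n\ge0$ for $n\le N$. By \eqref{eq:sob}, $\norm{u^n}_\infty\le M$, so
Lemma~\ref{lem:local} applies for these $n$.

In all cases $\norm{z^n}_1\lesssim1$, hence $\Dt\norm{z^n}\lesssim h^{1/2}$. From
\eqref{eq:scheme} and Lemma~\ref{lem:step},
\begin{equation}\label{eq:corr}
q^{n+1}=\tilde q^n+\Dt\,(I-\cK)z^n,\qquad
\norm{\tilde q^n-q^n}+\norm{q^{n+1}-q^n}\lesssim\rho_n .
\end{equation}
We test $(I+D^*D)(u^{n+1}-\tilde u^n)=\Dt\,D^*z^n$ with $u^{n+1}+\tilde u^n$ and
use \eqref{eq:glob} to get
\begin{equation}\label{eq:bal}
\norm{u^{n+1}}_E^2=\norm{u^n}_E^2-\ip1{d^n}+2\Dt\ip{z^n}{\hat q^n}+\cO(\eta_n).
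\end{equation}

For (S.D), on the support of $g^n$ we have $\tilde q^n>0$ and
$\Dt\,g^n\lesssim h^{1/2}\tilde q^n$. Since $0\le I-\cK\le I$,
\begin{equation}\label{eq:gerr}
\norm{g^n(\hat q^n-\tilde q^n)}_1\le\Dt\norm{g^n}^2
\lesssim h^{1/2}\ip{g^n}{\tilde q^n}.
\end{equation}
Thus $2\ip{z^n}{\hat q^n}\le-\ip{g^n}{\tilde q^n}\le0$, which is trivially true
for (S.0) as well.

For (S.C), $\norm{J\hat q^n}_\infty\lesssim\eps^{-1/2}$. Hence
$\sigma^{n+1}\ge0$ and
$2\ip{z^n}{\hat q^n}=\ip{\tilde\sigma^n}{J\hat q^n}\lesssim\eps^{-1/2}$. The
function $\psi=J\mathbf 1_{\{Jd^n<0\}}$ has increments $\cO(h/\eps)$, and
$h/\eps\le h^{3/4}$. By \eqref{eq:pos},
\begin{equation}\label{eq:neg}
\norm{(Jd^n)_+-Jd^n}_1=-\ip\psi{d^n}\lesssim\eta_n .
\end{equation}
The transport step for $\sigma$ preserves mass, so
\[
\norm{\sigma^{n+1}}_1=\norm{\sigma^n}_1+\ip1{d^n}-2\Dt\ip{z^n}{\hat q^n}
+\cO(\eta_n).
\]

Together with \eqref{eq:bal} and \eqref{eq:pos}, this shows that in all three
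cases
\begin{equation}\label{eq:En}
\cE^{n+1}+\Dt\ip{g^n}{\tilde q^n}\le\cE^n+C\eta_n
\end{equation}
and $\ip{z^n}{\hat q^n}\le C\eps^{-1/2}$. Summing \eqref{eq:bal} and
\eqref{eq:pos} over $n\le N$, we find
\[
\sum_n\ip1{d^n}\le C\eps^{-1/2}+C\sum_n\eta_n,\qquad
\kappa\sum_n\rho_n^{2r}\le\sum_n\ip1{d^n}+C+C\sum_n\eta_n .
\]
As $\eta_n=h^\gamma\rho_n^{2r}$, the sums of $\eta_n$ can be absorbed. We obtain
$\sum_n\rho_n^{2r}\lesssim\eps^{-1/2}$, and with it the first two bounds in
\eqref{eq:sums}. Summing \eqref{eq:En} gives the third, and also
$\cE^{N+1}\le\cE^0+Ch^{\gamma/2}\le\cE_*$. The constants do not depend on $N$, so
the lemma follows by induction.
\end{proof}

Set $\mu^n=(q^n)^2+\sigma^n$, $P^n=P[u^n]+\cK z^n$, and $V^n=(u^n)^2-P^n$. By
\eqref{eq:ell} and \eqref{eq:stepu},
\begin{equation}\label{eq:un}
\norm{P^n}_E\lesssim1,\qquad u^{n+1}-u^n=-\Dt\,(u^nq^n-D^*P^n)+\cO_2(\eta_n).
\end{equation}
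Also, $\norm{u^{n+1}-u^n}\lesssim h$ by \eqref{eq:ind1} and \eqref{eq:ell}.

\begin{lemma}\label{lem:full}
Let $\test(t,x)\ge0$ be a weight and $\test^n=\test(t^n,\cdot)$. Then
\begin{equation}\label{eq:full}
\ip{\test^n}{\mu^{n+1}-\mu^n}\le\Dt\ip{\px\test^n}{u^n\mu^n}
+2\Dt\ip{\test^n}{V^nq^n-\tilde q^ng^n}+\vartheta_n,
\end{equation}
where $\sum_n\abs{\vartheta_n}\to0$ as $h\to0$. For \textup{(S.C)} this holds
with equality. Furthermore,
\begin{equation}\label{eq:tight}
\lim_{L\to\infty}\limsup_{h\to0}\ \max_n\ h\sum_{\abs{x_j}>L}
\bigl((u_j^n)^2+\mu_j^n\bigr)=0 .
\end{equation}
\end{lemma}

\begin{proof}
We drop the index $n$ where possible. By \eqref{eq:corr},
$(q^{n+1})^2-\tilde q^2=2\Dt\,\hat q\,(z-\cK z)$. Adding this to \eqref{eq:loc}
gives
\[
\ip\test{(q^{n+1})^2-q^2}=\Dt\ip{\px\test}{uq^2}+2\Dt\ip\test{V^nq}
-\ip\test d+2\Dt\ip\test{\hat qz}+\cO(\eta).
\]
For (S.0) and (S.D), \eqref{eq:full} follows from \eqref{eq:pos},
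\eqref{eq:gerr}, and \eqref{eq:sums}.

For (S.C), the adjoint of the transport step evaluates the linear interpolant of
$\test$ at $x_j+\Dt\,u_j$. With \eqref{eq:neg},
\[
\ip\test{\sigma^{n+1}-\sigma}=\Dt\ip{\px\test}{u\sigma}+\ip{J\test}d
-\Dt\ip{\tilde\sigma}{\test J\hat q}+\cO(\eta).
\]
So \eqref{eq:full} is an equality with
\[
\vartheta_n=\ip{J\test-\test}d
+\Dt\ip{\tilde\sigma}{J(\test\hat q)-\test J\hat q}+\cO(\eta).
\]
The second term is $\cO(h\eps^{1/2})$. Taking $\psi=C\eps\pm(J\test-\test)$ in
\eqref{eq:pos}, we see that the first is at most $C\eps\ip1d+C\eta$ in absolute
value. By \eqref{eq:sums}, $\sum_n\abs{\vartheta_n}\lesssim h^{\gamma/2}$.

Finally, let $\test=\chi(x/L)$, where $\chi\ge0$ is smooth, vanishes for
$\abs x\le\frac12$, and equals one for $\abs x\ge1$. Since
$D(\test u)=\test q+\cO_2(1/L)$, \eqref{eq:un} gives
\[
\ip\test{(u^{n+1})^2-(u^n)^2}=-2\Dt\ip\test{V^nq^n}+\cO(\eta_n+h/L).
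\]
Adding \eqref{eq:full} and summing in $n$ proves \eqref{eq:tight}.
\end{proof}

\section{Basic convergence results}\label{sec:basic}

Except for $u_h$, a subscript $h$ denotes the extension of a grid function that
is constant on the cells $[t^n,t^{n+1})\times[x_j,x_{j+1})$. Subsequences are
chosen for all $T$ at once by a diagonal argument.

\begin{lemma}\label{lem:limit}
Along a subsequence, $u_h\to u$ locally uniformly, where $u(0,\cdot)=u_0$ and
$\norm{u(t)}_{H^1}\le\norm{u_0}_{H^1}$ for all $t$. Moreover,
$q_h\rightharpoonup q=\px u$ in $L^2(\Do)$, $g_h\rightharpoonup\bar g\ge0$ in
$L^{3/2}(\Do)$, and $\mu_h$ converges weak-$\star$ to a bounded measurable family
of finite measures $\mu(t)\ge q(t)^2dx$. With
\[
P=\tfrac12e^{-\abs x}*\bigl(u^2+\tfrac12\mu-\bar g\bigr),\quad V=u^2-P,\quad
F=V-\bar g,\quad H=Vq-q_+\bar g,
\]
we have $F,H\in L^1(\Do)$, $H\le qF$, $\pt u+uq+\px P=0$, and
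\begin{equation}\label{eq:lim}
\begin{aligned}
\pt q+\px(uq)&=\tfrac12\mu+F, &\qquad q|_{t=0}&=u_0',\\
\pt\mu+\px(u\mu)&\le2H, & \mu|_{t=0}&=(u_0')^2 .
\end{aligned}
\end{equation}
These relations are understood weakly on $[0,T)\times\R$, as in \eqref{eq:adm}.
For \textup{(S.C)} the inequality is an equality.
\end{lemma}

\begin{proof}
The functions $u_h$ are bounded in $L^\infty(0,T;H^1)$, and $\pt u_h$ is bounded
in $L^\infty(0,T;L^2)$. They are therefore uniformly H\"older continuous, and the
Arzel\`a-Ascoli theorem applies. Since $h\rho_n\lesssim\eta_n$, we have
$\Dt\sum_n\rho_n\to0$. The functions $h^{-1}\delta u^n$, $D_0u^n$, $\tilde q^n$,
and $q^{n+1}$ differ from $q^n$ by $\cO_2(\rho_n)$. So their extensions, and
$\px u_h$, differ from $q_h$ by $o(1)$ in $L^2(\Do)$. Lemma~\ref{lem:energy} and
$(g^n)^{3/2}\le\tilde q^ng^n$ give the weak limits. The bound on
$\norm{u(t)}_{H^1}$ and the inequality $\mu\ge q^2$ follow from weak lower
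semicontinuity, and $\bar g\in L^\infty(0,T;L^1)$ since $\norm{g^n}_1\lesssim1$.

Let $P\in L^\infty(0,T;H^1)$ be a weak limit of $P_h$. For (S.C) we have
$z_h-\frac12\sigma_h\to0$ in distributions, because $\eps\to0$ and
$\norm{\tilde\sigma^n-\sigma^{n+1}}_1\lesssim h\eps^{-1/2}$. Passing to the limit
in the equations for $P[u^n]$ and $\cK z^n$, we find in all cases that
$P-\px^2P=u^2+\frac12\mu-\bar g$. So $P$ is as stated, and
$V\in L^\infty(0,T;L^1\cap L^\infty)$. The equation for $u$ is the limit of
\eqref{eq:un}, and its $x$-derivative is the first line of \eqref{eq:lim}.

Let $0\le\test\in C_c^\infty([0,T)\times\R)$, and sum \eqref{eq:full} by parts in
$n$. Only two terms need comment. First,
$\ip\test{P^nq^n}=\ip{D^*(\test P^n)}{u^n}$ pairs a weakly convergent sequence
with a uniformly convergent one. Its time integral tends to
$-\iint u\,\px(\test P)=\iint\test Pq$. Second, let $k=\min\{q_+,L\}$ with $L>0$.
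As $g$ is nondecreasing in its second argument,
\[
\tilde q_hg_h\ge kg_h+(\tilde q_h-k)\,g(t^{n+1},k)
\qquad\text{for }t^n\le t<t^{n+1}.
\]
The right-hand side tends weakly to $k\bar g+(q-k)g(t,k)\ge k\bar g$. Letting
$L\to\infty$, we get
$\liminf\iint\test\,\tilde q_hg_h\ge\iint\test\,q_+\bar g$. With \eqref{eq:sums}
this shows that $q_+\bar g\in L^1(\Do)$, and it completes the proof of
\eqref{eq:lim}. Finally, $H\le qF$ because $\bar g\ge0$.
\end{proof}

\section{Strong convergence result}\label{sec:strong}

We now show that \eqref{eq:lim} alone forces $\mu=q^2$. The reason is that the
square root of the defect $\mu-q^2$ behaves like the density of the two-component
system \cite{GHR}, which vanishes for all times if it vanishes initially. Since
$u$ is not Lipschitz and $\mu$ is only a measure, we need a variant of the
commutator lemma of DiPerna and Lions \cite{DL}.

In the next two lemmas $u\in C([0,T]\times\R)\cap L^\infty(0,T;H^1)$ is
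arbitrary, $q=\px u$, and $\mu(t)\ge q(t)^2dx$ is a bounded measurable family of
finite measures. A subscript $\tau$ denotes convolution in $x$ with the Poisson
kernel $k_\tau(x)=\tau/(\pi(\tau^2+x^2))$, and
$\mathcal C_\tau[f]=\px(uf_\tau-(uf)_\tau)$.

\begin{lemma}\label{lem:comm}
As $\tau\to0$, $\mathcal C_\tau[q]$ and
$(1+\mu_\tau)^{-1/2}\,\mathcal C_\tau[\mu]$ tend to zero in $L^1(\Do)$.
\end{lemma}

\begin{proof}
Let $f$ be $q\,dx$ or $\mu$. At a fixed time,
\[
\mathcal C_\tau[f](x)=q(x)\,\bigl((xk_\tau)'*f\bigr)(x)
+\int k_\tau'(x-y)\bigl(u(x)-u(y)-q(x)(x-y)\bigr)\,df(y).
\]
By the Hardy-Littlewood theorem,
$q^*(t,x)=\sup_y\abs{u(t,x)-u(t,y)}/\abs{x-y}$ belongs to $L^2(\Do)$. Since
$\abs{xk_\tau'}\le2k_\tau$, we have
$\abs{\mathcal C_\tau[f]}\lesssim q^*\abs f_\tau$.

Let $x$ be a Lebesgue point of $f$ at which $u$ is differentiable with derivative
$q(x)$. Then $\abs f_\tau(x)$ stays bounded. The first term above tends to zero,
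because $(xk_\tau)'$ has mean zero and is bounded by $k_\tau$. The second tends
to zero as well, because the bracket is $o(\abs{x-y})$ as $y\to x$, while
$\int_{\abs{x-y}>c}k_\tau(x-y)\,d\abs f(y)\to0$ for each $c>0$.

Both quantities in the lemma thus have the form $q^*Y_\tau$, where $Y_\tau\to0$
a.e.\ and $\abs{Y_\tau}\lesssim\mu_\tau^{1/2}$. Hence $\abs{Y_\tau}$ is bounded
in $L^2(\Do)$ and tends weakly to zero there, so $\iint q^*\abs{Y_\tau}\to0$.
\end{proof}

\begin{lemma}\label{lem:rigid}
Suppose \eqref{eq:lim} holds with some $F,H\in L^1(\Do)$ such that $H\le qF$.
Then $\mu(t)=q(t)^2dx$ for almost every $t$.
\end{lemma}

\begin{proof}
Write $\pt\mu+\px(u\mu)=2H-\mathfrak m$, where $\mathfrak m$ is a nonnegative
measure on $[0,T)\times\R$. Testing with cutoff functions shows that
$\mathfrak m$ is finite. Put $a=q_\tau$ and $b=\mu_\tau$. Then $b\ge a^2$ by
Jensen's inequality, and
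\[
\pt a+\px(ua)=\tfrac12b+F_\tau+\mathcal C_\tau[q],\qquad
\pt b+\px(ub)=2H_\tau-\mathfrak m_\tau+\mathcal C_\tau[\mu].
\]
As $\tau\to0$, $a\to q$ in $L^2$ and a.e., and $b$ tends a.e.\ to the density
$\mu_{ac}$ of the absolutely continuous part of $\mu$.

Let $\beta(a,b)$ be smooth near the convex set $\{b\ge a^2\}$, and suppose that
on this set
\[
\abs\beta\lesssim(1+b)^{1/2},\qquad\abs{\beta_a}\lesssim1,\qquad
\abs{\beta_b}\lesssim(1+b)^{-1/2}.
\]
For fixed $x$, $a$ is absolutely continuous in $t$ and $b$ has bounded variation.
The chain rule gives
\begin{equation}\label{eq:ren}
\pt\beta+\px(u\beta)=\beta_a\bigl(\tfrac12b+F_\tau\bigr)+2\beta_bH_\tau
+a(\beta-a\beta_a-b\beta_b)-\bar\beta_b\,\mathfrak m_\tau+o(1),
\end{equation}
with initial value $\beta((u_0')_\tau,((u_0')^2)_\tau)$. Here $\bar\beta_b$ is
$\beta_b$, averaged over the jump at the times where $b$ jumps. The term $o(1)$
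tends to zero in $L^1$ on bounded sets as $\tau\to0$. It consists of the
commutators, cf.~Lemma~\ref{lem:comm}, and of $(q-a)(\beta-a\beta_a-b\beta_b)$,
whose second factor is locally bounded in $L^2$.

\emph{Step 1: the absolutely continuous part.} For $0<\alpha<1$ take
\[
\beta=\bigl(b-a^2+\alpha(1+b)\bigr)^{1/2},\qquad
\beta_a=-\frac a\beta,\qquad\beta_b=\frac{1+\alpha}{2\beta}>0 .
\]
Then $\abs a/\beta\le\alpha^{-1/2}$, and \eqref{eq:ren} gives
\[
\pt\beta+\px(u\beta)\le\frac{\alpha a(1+b/2)}\beta
+\frac{(1+\alpha)H_\tau-aF_\tau}\beta+o(1).
\]
The first term is at most $\alpha^{1/2}(1+b)$. As $\tau\to0$, the second
converges in $L^1$ to
\[
\frac{(1+\alpha)H-qF}{\beta(q,\mu_{ac})}
\le\frac{\alpha qF}{\beta(q,\mu_{ac})}\le\alpha^{1/2}\abs F .
\]
The functions $\beta(a,b)$ converge a.e.\ and are locally bounded in $L^2$, so
they converge locally in $L^1$. The initial values tend to
$\alpha^{1/2}(1+(u_0')^2)^{1/2}$. We let $\tau\to0$ and then $\alpha\to0$, and
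find that $\varrho=(\mu_{ac}-q^2)^{1/2}$ satisfies
\[
\pt\varrho+\px(u\varrho)\le0,\qquad\varrho|_{t=0}=0 .
\]
Test this with $(T-t)\chi(\abs x+t\norm u_\infty)$, where $\chi\ge0$ is smooth,
nonincreasing, and zero for large arguments. The result is
$\iint\varrho\,\chi(\abs x+t\norm u_\infty)\le0$. Hence $\mu_{ac}=q^2$.

\emph{Step 2: the singular part.} For $L\ge1$ take $\beta=a\Theta$ with
$\Theta=b/(L+b)$. Then
\[
\beta_a=\Theta,\qquad
\abs{\beta_b}=\frac{L\abs a}{(L+b)^2}\le(L+b)^{-1/2},\qquad
\beta-a\beta_a-b\beta_b=-a\Theta(1-\Theta).
\]
For $0\le\test\in C_c^\infty(\Do)$, \eqref{eq:ren} gives
\[
\tfrac12\iint\test\,\Theta b\le
\iint\Theta\bigl(\abs a\,\abs{\pt\test+u\px\test}+\test a^2
+\test\abs{F_\tau}\bigr)+CL^{-1/2}+o(1).
\]
As $\tau\to0$, $\Theta$ tends a.e.\ to $\Theta_L=q^2/(L+q^2)$. Therefore
$\Theta b=b-L\Theta$ tends weakly to $\mu-L\Theta_L\ge\mu-q^2$, and
\[
\tfrac12\iint\test\,d(\mu-q^2)\le
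\iint\Theta_L\bigl(\abs q\,\abs{\pt\test+u\px\test}+\test q^2
+\test\abs F\bigr)+CL^{-1/2}.
\]
By dominated convergence the right-hand side tends to zero as $L\to\infty$.
\end{proof}

\begin{lemma}\label{lem:strong}
Along the subsequence of Lemma~\ref{lem:limit}, $u_h\to u$ and $\px u_h\to q$ in
$L^2(\Do)$, while $\sigma_h\to0$ and $g_h\to\bar g=g(t,q)$ in $L^1(\Do)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:rigid} and \eqref{eq:tight},
$\iint(q_h^2+\sigma_h)\to\iint q^2$. Since $q_h\rightharpoonup q$ and
$\sigma_h\ge0$, it follows that $q_h\to q$ in $L^2$ and $\sigma_h\to0$ in $L^1$.
Then $\px u_h$ and $\tilde q_h$ also tend to $q$ in $L^2$, which gives the
convergence of $g_h$. That of $u_h$ follows from \eqref{eq:tight}.
\end{proof}

\section{One-sided estimates and identification of the limit}\label{sec:oleinik}

We now know that $\pt q+\px(uq)=\frac12q^2+F$ with $F=V-g(t,q)$. For $L>0$ let
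\[
f_L(y)=y_+^2\quad(y\le L),\qquad f_L(y)=2Ly-L^2\quad(y>L).
\]
Let $\beta(t,q)$ be $f_L(\abs q)$, or $f_L(\pm q-k(t))$ with $k$ smooth and
positive. In each case $\beta_q$ is bounded. Mollifying and using
Lemma~\ref{lem:comm}, we obtain
\begin{equation}\label{eq:renq}
\pt\beta+\px(u\beta)=\beta_t+\beta_q\bigl(F-\tfrac12q^2\bigr)+q\beta .
\end{equation}
This may be integrated between any two times, since $q_\tau$ is continuous in $t$
and $q_\tau(t)\to q(t)$ in $L^2$ for every $t$.

\begin{lemma}\label{lem:oleinik}
For \textup{(S.D)} the limit satisfies $q\le\Lambda(t)$. In particular,
$\bar g=0$.
\end{lemma}

\begin{proof}
Since $g\le q^2/2$, we have $P\ge0$ and
\[
F\le u^2\le\tfrac12\norm{u_0}_{H^1}^2\le\Lambda'+\tfrac12\Lambda^2 .
\]
Put $y=q-\Lambda$ and $\beta=f_L(y)$. The right-hand side of \eqref{eq:renq} is
at most
\[
-f_L'(y)\bigl(\tfrac12y^2+\Lambda y\bigr)+(y+\Lambda)f_L(y).
\]
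This equals $-\Lambda y_+^2$ for $y\le L$, and $Ly^2-L^2(y+\Lambda)\le y^3$ for
$y>L$. Moreover, $\int f_L(y)\,dx\le2L\Lambda^{-1}\int q^2dx\to0$ as $t\to0$.
Hence, for $0<t\le T$,
\[
\int f_L(y(t,x))\,dx\le\int_0^T\!\!\int_{\{y>L\}}y^3\,dx\,dt' .
\]
Now $y_+^3\le2q_+\bar g$ is integrable by Lemma~\ref{lem:limit}. Letting
$L\to\infty$ gives $y_+=0$.
\end{proof}

\begin{lemma}\label{lem:weakstrong}
Let $u$ be an admissible weak solution and $v$ the conservative solution with the
same initial data. If $\px v\ge-K$ on $[0,T]\times\R$ for some $K>0$, then $u=v$
there.
\end{lemma}

\begin{proof}
Let $t_0\le T$ be maximal with $u=v$ on $[0,t_0]$, and suppose $t_0<T$. Identity
\eqref{eq:renq} holds for $u$ with $F=V$. Let $k$ solve
$k'=\frac12k^2+\norm V_\infty$, $k(t_0)=K$, on some interval $[t_0,t_1]$. For
$y=-q-k$ and $\beta=f_L(y)$, the right-hand side of \eqref{eq:renq} is at most
\[
f_L'(y)\bigl(\tfrac12y^2+ky\bigr)-(y+k)f_L(y)\le kf_L(y).
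\]
Since $f_L(y)=0$ at time $t_0$, Gronwall's inequality gives $q\ge-k$ on
$[t_0,t_1]$.

So $q$ is bounded from below on $[0,t_1]$. For large $L$ and
$\beta=f_L(\abs q)$, the right-hand side of \eqref{eq:renq} is then
$\beta_qV+Lq(q-L)_+\ge\beta_qV$. Letting $L\to\infty$ gives the reverse of
\eqref{eq:adm} on $[0,t_1)$, so equality holds there. For almost every
$t_2\in(t_0,t_1)$ we therefore get a global conservative solution by following
$u$ up to time $t_2$ and then the conservative solution with data $u(t_2)$. By
uniqueness $u=v$ on $[0,t_2]$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
For all three schemes $\mu=q^2$ and $\bar g=0$. By Lemma~\ref{lem:limit}, $u$ is
an admissible weak solution, and it is conservative for (S.C). This proves (iii).
Statements (ii) and (i) follow from Lemmas~\ref{lem:oleinik}
and~\ref{lem:weakstrong}.

In view of Lemma~\ref{lem:strong}, it remains to show that $\pt u_h\to\pt u$ in
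$L^2(\Do)$. By that lemma, $z_h\to0$ in $L^1(\Do)$, and the source of $P[u^n]$
tends to $u^2+\frac12q^2$ in the same space. The operators $D^*(I-D_2)^{-1}$ and
$D^*\cK$, applied to cell averages, are uniformly bounded from $L^1$ to $L^2$ by
\eqref{eq:ell}. On test functions they converge to $-\px(1-\px^2)^{-1}$. Hence
$D^*P_h\to-\px P$ in $L^1(0,T;L^2)$. By \eqref{eq:un} and \eqref{eq:sums},
$\pt u_h\to\pt u$ in $L^1(0,T;L^2)$. Since $\pt u_h$ is bounded in
$L^\infty(0,T;L^2)$, the proof is complete.
\end{proof}

\section{Error estimate for smooth solutions}\label{sec:smooth}

In this section we prove Theorem~\ref{th:smooth} by linearized stability, in the
spirit of \cite{S}. Recall that $\norm{vf}_E\lesssim\norm v_E\norm f_E$.

\begin{lemma}\label{lem:lin}
If $\norm{\delta^av}+\norm{\delta^av}_\infty\lesssim h^a$ for $a=0,1,2$ and
$\norm v_\infty\le M$, then $\norm{\Phi'(v)e}_E\le(1+Ch)\norm e_E$.
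\end{lemma}

\begin{proof}
Suppose $\norm{U-v}_E\lesssim h$. Then $\norm{\delta^2U}\lesssim h^2$ and
$\norm{\delta U}_\infty\lesssim h$. By \eqref{eq:lip} applied to $U$ and $SU$,
every local function $F$ of order one satisfies $\norm{F(U)}_E\lesssim h$. With
\eqref{eq:ell} this gives $\norm{\cL(U)}_E\lesssim1$. By induction, all stages of
$\Phi(v)$ satisfy $\norm{U_i-v}_E\lesssim h$.

It follows that the coefficients of $B'(U_i)-\hat B(v,S)$ have $E$-norm $\cO(h)$.
So do those of the commutator of $S$ with a smooth function of $v$. The
linearization of $D_1P[\cdot]$ at $U_i$ is bounded in the $E$-norm, since
$\norm{D_0U_i}_\infty\lesssim1$. Linearizing \eqref{eq:RK}, we conclude that
\[
\norm{\Phi'(v)e-G(v,S)e}_E\lesssim h\norm e_E .
\]
As $G(c,0)=1$, the operator $G(v,S)-I$ is a difference operator applied to
$\delta e$, and its coefficients have increments $\cO(h)$. Hence
$\norm{DG(v,S)e-G(v,S)De}\lesssim\norm{\delta e}\lesssim h\norm e_E$. Finally,
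$I-G(v,S)^*G(v,S)$ differs from $(1-\abs G^2)(v,S)$ by an operator with
coefficients $\cO(h)$. By the second bound in Lemma~\ref{lem:garding},
$\norm{G(v,S)f}\le(1+Ch)\norm f$. We apply this to $f=e$ and $f=De$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:smooth}]
Let $v^n$ be the restriction of $u(t^n,\cdot)$ to the grid. Regarded as an
operator on functions on $\R$, $\cL$ commutes with restriction. On sets bounded
in all $H^k$ it differs from $u\mapsto-u\px u-\px P$ by $\cO(h^p)$ in each
$H^k$. Comparing stages and using the order conditions, we get
$\norm{\Phi(v^n)-v^{n+1}}_E\lesssim h^{p+1}$.

Let $e^n=u^n-v^n$ and $X^n=\norm{e^n}_E+\norm{\sigma^n}$, and suppose that
$X^n\le h^{3/2}$. Then $\norm{De^n}_\infty\lesssim h$, and Lemma~\ref{lem:lin}
applies along the segment from $v^n$ to $u^n$. Thus
\[
\norm{\tilde u^n-v^{n+1}}_E\le(1+Ch)\norm{e^n}_E+Ch^{p+1},\qquad
\tilde q^n=\px u(t^{n+1},\cdot)+\cO(h).
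\]
Along characteristics the exact slope satisfies
$\dot q=V-\frac12q^2\le\frac12(\norm{u_0}_{H^1}^2-q^2)$, so
$\px u\le\Lambda-1$. Hence $z^n=0$ for (S.D).

For (S.C), we have $\norm{d^n}\lesssim h^{2s}+h\norm{e^n}_E$, and $2s\ge p+1$.
The nonnegative matrix of the transport step has column sums $1$ and, since
$\norm{\delta u^n}_\infty\lesssim h$, row sums $1+\cO(h)$. By Schur's test,
$\norm{\tilde\sigma^n}\le(1+Ch)\norm{\sigma^n}+\norm{d^n}$. Moreover,
$\norm{u^{n+1}-\tilde u^n}_E\le\Dt\norm{\tilde\sigma^n}$. Consequently
$\norm{\hat q^n}_\infty\lesssim1$ and
$\norm{\sigma^{n+1}}\le(1+Ch)\norm{\tilde\sigma^n}$.

In all cases $X^{n+1}\le(1+Ch)X^n+Ch^{p+1}$, and $X^0=0$. Therefore
$X^n\lesssim h^p$. Since $p\ge2$, the hypothesis $X^n\le h^{3/2}$ persists for
small $h$.
\end{proof}

\section{Examples}\label{sec:ex}

We verify the assumptions for two standard families. In both, $D_0$, $D_1$, and
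$D_2$ can be the usual central differences of sufficiently high order, and $M$ is
arbitrary.

\emph{Central differences with artificial dissipation.} Let $r\ge1$ and
$\alpha>0$, and let $D_c$ be the central difference of order $2r$. Take
\[
B(v)=hD_c\bigl(\tfrac12v^2\bigr)+\alpha(\delta^*\delta)^rv
\]
and any explicit Runge-Kutta method of order at least $2r-1$. Then (A.1) holds
with $p=2r-1$. Since $\operatorname{Re}\hat B=\alpha\abs{e^{i\theta}-1}^{2r}$ and
$R(\zeta)=e^\zeta+\cO(\zeta^{2r})$,
\[
\abs{G(c,\theta)}\le\exp\bigl(-\lambda\alpha\abs{e^{i\theta}-1}^{2r}\bigr)
+C\abs{\lambda\theta}^{2r}.
\]
So (A.2) holds if $\lambda$ is below a constant independent of $h$. This gives
convergent schemes of arbitrarily high order for both the dissipative and the
conservative solution.

\emph{WENO schemes.} Let $B$ be the fifth order WENO flux difference of Jiang and
Shu \cite{JS} for the splitting $f^\pm(v)=\frac12(\frac12v^2\pm\alpha v)$ with
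$\alpha>0$. The positive regularization parameter in the weights is kept fixed as
$h\to0$, and our constants depend on it. Then $B$ is a smooth local function that
is accurate of order five. Its linearization at a constant is the linear upwind
formula, for which
$\operatorname{Re}\hat B=\frac{16}{15}\alpha\sin^6(\theta/2)$. The three-stage
third order and the four-stage fourth order Runge-Kutta methods satisfy
$\abs{R(iy)}\le1$ for small real $y$. The derivative of $\abs R^2$ in the real
direction is $2$ at the origin, so
$\abs{R(\zeta)}^2\le1+\operatorname{Re}\zeta$ for small $\zeta$ with
$\operatorname{Re}\zeta\le0$. For small $\lambda$ we therefore have
$\abs G^2\le1-\lambda\operatorname{Re}\hat B$. Thus (A.1) and (A.2) hold with
$r=3$, and with $p=3$ or $p=4$, respectively.

\end{document}
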